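# A Sharp Threshold and a Scaling Law for Chaotic Hysteresis

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a damped pendulum on a table whose rotation frequency is slowly and periodically modulated. We determine the threshold above which its two-dimensional Poincaré map is chaotic for arbitrarily slow driving. Above this threshold, we obtain the exact asymptotic width of the chaotic zones, and prove that every sequence of left and right wells can be realized.

## 1 Introduction

A particle in a symmetric potential which slowly changes from a single to a double well has to choose a side. This happens to a beam under a varying load, to an order parameter near a critical temperature, and to a pendulum on a rotating table. If the parameter oscillates, the choice is repeated in every cycle, and one would like to know which sequences of choices are possible.

Berglund and Kunz [BK1, BK2, Be] discovered that the sequence can look random, a phenomenon they named **chaotic hysteresis**. They derived an asymptotic Poincaré map, and showed that it has stable cycles of period one or two outside exponentially thin zones of the adiabatic parameter. Inside these zones they observed chaos numerically and experimentally. They established it for a one-dimensional truncation of the map, and left the problem open for the true map [BK2, Section 5]. In this article we solve that problem, and determine when the zones exist and how wide they are.

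Section 2 states the results. They involve two explicit integrals $\Lambda$ and $\mu$. For $\Lambda<\mu$ there is no chaos at slow driving. For $\Lambda>\mu$ there are infinitely many chaotic zones, of width asymptotic to $C\varepsilon^2e^{-\mu/\varepsilon}$ with an explicit $C$.

In Section 3, we analyse the motion near the origin. In [BK2], the nonlinear terms of this part of the motion are absorbed into small phase corrections. We compute them, and find that they are generated when the two eigenvalues are in the ratio 3:1. Though exponentially small, they fold the Poincaré map and fix the width of the zones.

In Section 4, we describe the passage through the double well, uniformly in the bifurcation delay. Section 5 combines both parts to classify all orbits. Section 6 constructs solutions which follow the wells in any prescribed order, and shows that oscillations within the wells can make the entropy diverge in the adiabatic limit.

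Dots denote derivatives with respect to the **slow time** $\tau$, and $\varepsilon$ is the **adiabatic parameter**. The letters $c,C$ denote positive constants independent of $\varepsilon$. We write $x\lesssim y$ if $x\le C\varepsilon^{-C}y$.

Several ingredients come from earlier work. The division of the cycle into phases, the role of the dynamic phase, adiabatic invariant manifolds and the amplitude $\varepsilon^{1/4}$ are in [BK1, BK2]. The use of a Bernoulli equation near a slow pitchfork bifurcation is classical [Hab]. Horseshoes are known for other slow–fast systems, notably the forced van der Pol equation [Le, Hai], and have been obtained by computer-assisted methods for the undamped driven pendulum [CLP]. Slow pitchfork crossings with weak or no friction are studied in [Ma, Kr]. To our knowledge, the four theorems below are new.

## 2 Chaotic zones of the rotating pendulum

The equation of motion is
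$$
\varepsilon\dot q=p,\qquad \varepsilon\dot p=-2\gamma p-\sin q+\Omega(\tau)^2\sin q\cos q=-2\gamma p+\lambda q-N(q,\tau), \tag{1}
$$
where $q\in\mathbb R/2\pi\mathbb Z$, $0<\gamma<1$, and
$$
\lambda=\Omega^2-1,\qquad N=\chi q^3+O(q^5),\qquad \chi=(4\Omega^2-1)/6 .
$$
The frozen system has the following equilibria:

- the origin $O$, with eigenvalues $-\gamma\pm\sqrt V$, where $V=\gamma^2+\lambda$;
- for $\lambda>0$, the **wells** $Q_\pm=(\pm q^\star,0)$, $q^\star=\arccos\Omega^{-2}$, with eigenvalues $-\gamma\pm\sqrt{V^\star}$, where $V^\star=\gamma^2-\Omega^2+\Omega^{-2}$;
- the **top** $(\pi,0)$, which is always a saddle.

We assume throughout that $\Omega>0$ is smooth and 1-periodic, and that there are times $0<\tau_1<\tau_2<\tau_3<1$ such that:

- $\lambda<0$ on $(0,\tau_3)$ and $\lambda>0$ on $(\tau_3,1)$;
- the only zeros of $V$ in $[0,1]$ are $\tau_1,\tau_2$, and they are simple;
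- $\dot\lambda<0$ on $[0,\tau_1]$.

Thus the wells exist on $(\tau_0,0)$, where $\tau_0=\tau_3-1$, and $O$ is a focus on $(\tau_1,\tau_2)$. Put $s=\operatorname{Re}\sqrt V$, $a=s-\gamma$, and
$$
\Lambda=\int_0^1a\,d\tau,\qquad \Phi=\int_{\tau_1}^{\tau_2}\sqrt{-V}\,d\tau,\qquad \mu=2\int_0^{\tau_1}\min(s,\gamma-s)\,d\tau . \tag{2}
$$
The **resonance time** $\tau_{\rm r}\in(0,\tau_1)$ is defined by $s(\tau_{\rm r})=\gamma/2$. At that time the eigenvalues of $O$ are $-\gamma/2$ and $-3\gamma/2$.

Let $P$ be the Poincaré map of (1) over one period, and $h(\varepsilon)$ its topological entropy on its compact global attractor.

**Theorem 1.** *If $\Lambda<\mu$, then for all small $\varepsilon$ every orbit of $P$ converges to an orbit of period one or two. In particular, $h(\varepsilon)=0$.*

**Theorem 2.** *Let $\Lambda>\mu$. There is a sequence $\varepsilon_k$, with $\Phi/\varepsilon_k=\pi(k+\frac12)+O(1/k)$, having the following property. Set*
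$$
w_k=\frac{1-\gamma^2}{2\Phi}\sqrt{\frac{\dot\lambda(0)}{\dot\lambda(\tau_{\rm r})}}\;\varepsilon_k^2\,e^{-\mu/\varepsilon_k}. \tag{3}
$$
*Fix $r\in(0,\frac12)$ and let $\varepsilon$ be small enough.*

*(a) If $\varepsilon$ lies in none of the intervals $[\varepsilon_k-rw_k,\varepsilon_k+(1+r)w_k]$, every orbit converges to $O$, to the top, or to an attracting pair $\{\pm z_\varepsilon\}$. Thus $h(\varepsilon)=0$.*

*(b) If $\varepsilon\in[\varepsilon_k+rw_k,\varepsilon_k+(1-r)w_k]$, there is a hyperbolic set on which $P$ is conjugate to the full shift on three symbols. Every orbit converges to this set, to the top, or to an attracting pair $\{\pm z_\varepsilon\}$. Thus $h(\varepsilon)=\ln3$.*

*In both cases the pair attracts Lebesgue almost every orbit. For $\varepsilon_k+w_k<\varepsilon<\varepsilon_{k-1}+w_{k-1}$, it consists of two fixed points if $k$ is even, and is a 2-cycle if $k$ is odd.*

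The $k$-th **chaotic zone**, meaning the set of $\varepsilon$ near $\varepsilon_k$ with $h(\varepsilon)>0$, therefore has measure $(1+o(1))w_k$. The chaotic solutions in (b) have small amplitude. Near the right end of the zone there are chaotic solutions which follow the wells for a slow time of order one.

**Theorem 3.** *Let $\Lambda>\mu$ and let $t>0$ be small enough. For all large $k$ there is an open interval of $\varepsilon$, within $o(w_k)$ of $\varepsilon_k+w_k$, on which $P$ has a hyperbolic set conjugate to the shift on $\{-1,0,1\}^{\mathbb Z}$. As $k\to\infty$, the solution with code $\omega$ satisfies, uniformly in $\omega$ and $n\in\mathbb Z$,*
$$
q(n+\tau)\to\begin{cases}0,&-1\le\tau<-t,\\ \omega_n\,q^\star(\tau),&-t<\tau<0.\end{cases}
$$

**Theorem 4.** *Suppose that $V^\star$ changes sign at $\tau_\star\in(\tau_0,0)$, being negative just before $\tau_\star$ and positive on $(\tau_\star,0)$. Put $a^\star=-\gamma+\sqrt{V^\star}$. If*
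$$
\Lambda>\mu+\int_{\tau_\star}^0(a-a^\star)\,d\tau, \tag{4}
$$
*then for all large $k$ there is an open interval of $\varepsilon$, within $o(w_k)$ of $\varepsilon_k+w_k$, on which $h(\varepsilon)\ge\ln(1/\varepsilon)-C$.*

It is asserted in [BK2] that chaos needs the wells to be foci during part of the cycle. For horseshoes this is not so. Indeed $\mu\le\gamma\tau_3$ and $\Lambda\ge\int_{\tau_3}^1a-\gamma\tau_3$. Hence Theorems 2 and 3 apply whenever the single-well phase is short enough, even if $V^\star>0$ throughout. Theorem 4 is the rigorous form of the spiral mechanism of [BK2].

We do not decide the borderline case $\Lambda=\mu$, and we do not prove the existence of strange attractors. By Theorem 2, for $\Lambda>\mu$ these can only occur within $o(w_k)$ of the two ends of a zone.

## 3 Motion near the origin

Put $S(\tau)=\int_0^\tau s$, $S_1=S(\tau_1)$ and $b(\tau)=\gamma\tau-S(\tau)$. The function $b$ decreases on $[\tau_0,0]$, vanishes at $0$, and increases on $[0,\tau_3]$. From (2),
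$$
\mu=2b(\tau_{\rm r})+2S_1-2S(\tau_{\rm r}),\qquad \mu<2S_1,\qquad \mu<2b(\tau_1),\qquad b(\tau_0)=b(\tau_3)+\Lambda. \tag{5}
$$

### 3.1 Linear terms: eigenvalue crossings

The function $u=e^{\gamma\tau/\varepsilon}q$ satisfies
$$
\varepsilon^2\ddot u=Vu-e^{\gamma\tau/\varepsilon}N(q,\tau). \tag{6}
$$
Let $U_\pm$ solve $\varepsilon^2\ddot U=VU$, with $U_\pm(0)=1$ and $U_+(\tau_2-1)=U_-(\tau_1)=0$. By periodicity, $U_-(\tau-1)$ is also a solution. We may thus define $D(\varepsilon)$ and $E(\varepsilon)$ by
$$
\Psi(\tau):=e^{-S(1)/\varepsilon}U_-(\tau-1)=D\,U_-(\tau)+E\,e^{-2S_1/\varepsilon}U_+(\tau). \tag{7}
$$

**Lemma 1.**

*(i) On compact subsets of $(\tau_2-1,\tau_1)$, we have $U_\pm=\sqrt{\gamma/s}\,e^{\pm S/\varepsilon}(1+O(\varepsilon))$ and $\varepsilon\dot U_\pm/U_\pm=\pm s+O(\varepsilon)$. On $[0,\tau_1]$, we have $|U_\pm|\lesssim e^{\pm S/\varepsilon}$.*

*(ii) The evolution operator for $(U,\varepsilon\dot U)$ between $\sigma,\tau\in[0,1]$ has norm $\lesssim e^{|S(\tau)-S(\sigma)|/\varepsilon}$.*

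*(iii) Up to errors $O(\varepsilon)$,*
$$
D=2\cos\frac\Phi\varepsilon,\qquad \frac{dD}{d(1/\varepsilon)}=-2\Phi\sin\frac\Phi\varepsilon,\qquad E=\sin\frac\Phi\varepsilon+\sqrt3\cos\frac\Phi\varepsilon .
$$

*Proof.* We use the uniform turning point theorem [Ol, Ch. 11, §3]. Given a simple zero of $V$, let $\zeta$ vanish there and solve $\zeta\dot\zeta^2=V$. There are solutions approximated, together with their derivatives, by $|\dot\zeta|^{-1/2}\mathrm{Ai}(\varepsilon^{-2/3}\zeta)$ and $|\dot\zeta|^{-1/2}\mathrm{Bi}(\varepsilon^{-2/3}\zeta)$. The errors are $O(\varepsilon)$ relative to the envelopes of the Airy functions, on any compact interval containing no other zero. This gives (i) and (ii).

Put $\vartheta=\varepsilon^{-1}\int_{\tau_1}^\tau\sqrt{-V}-\pi/4$, and recall that $\mathrm{Bi}(0)=\sqrt3\,\mathrm{Ai}(0)$. Inside $(\tau_1,\tau_2)$, after division by $\sqrt\gamma\,|V|^{-1/4}$, the solutions $e^{-S_1/\varepsilon}U_+$, $e^{S_1/\varepsilon}U_-$ and $e^{S_1/\varepsilon}\Psi$ are respectively
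$$
2\cos\vartheta,\qquad-\sin\vartheta-\sqrt3\cos\vartheta,\qquad2\sin(\Phi/\varepsilon-\vartheta),
$$
up to $O(\varepsilon)$. Substitution in (7) gives $D$ and $E$.

The error bounds come from a Volterra equation, and use only the envelopes of the Airy functions. These change by bounded factors when $\varepsilon$ is complex with $|\operatorname{Im}(1/\varepsilon)|\le1$. The formula for $D$ therefore holds in this strip, and Cauchy's estimate gives its derivative. ∎

Let $\varsigma=\pm1$ be a sign with $\varsigma\sin(\Phi/\varepsilon)\ge0$. Then $E=\varsigma+O(|D|+\varepsilon)$.

### 3.2 Adiabatic coordinates

Fix $d\in(0,\tau_{\rm r})$ so small that $2S_1-2S(d)>\mu$. Note that $\chi>0$ on $[\tau_0,d]$. Define
$$
\alpha_\pm=-\gamma+\varepsilon\dot U_\pm/U_\pm,\qquad g=\alpha_+-\alpha_-,\qquad\varphi=e^{-\gamma\tau/\varepsilon}U_+ .
$$
By Lemma 1, $\alpha_+=a+O(\varepsilon)$, $g=2s+O(\varepsilon)$ and $\varphi\sim\sqrt{\gamma/s}\,e^{-b/\varepsilon}$. On $[\tau_0,d]$, the substitution $q=\xi+\eta$, $p=\alpha_+\xi+\alpha_-\eta$ gives exactly
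$$
\varepsilon\dot\xi=\alpha_+\xi-n(\xi+\eta,\tau),\qquad\varepsilon\dot\eta=\alpha_-\eta+n(\xi+\eta,\tau),\qquad n=N/g. \tag{8}
$$

Let $e_-(\tau)=\exp(\varepsilon^{-1}\int_{\tau_0}^\tau\alpha_-)$. For complex $|Y|\le\varepsilon$, consider the equations
$$
\xi(\tau)=\frac1\varepsilon\int_\tau^d\frac{\varphi(\tau)}{\varphi(\sigma)}\,n\,d\sigma,\qquad\eta(\tau)=Ye_-(\tau)+\frac1\varepsilon\int_{\tau_0}^\tau\frac{e_-(\tau)}{e_-(\sigma)}\,n\,d\sigma .
$$
Since $n$ is cubic, $g\ge c$ and $\alpha_-\le-c$, they define a contraction on the ball of radius $2|Y|$ in the norm $\sup(|\xi|+|\eta|)/e_-$. We obtain a solution $(\xi^s,\eta^s)$ of (8), analytic and odd in $Y$, with
$$
|\xi^s|+|\eta^s|\le2|Y|e_-,\qquad\xi^s(d)=0,\qquad\xi^s(\tau_0)=:\psi(Y)=O(|Y|^3). \tag{9}
$$

Set $\xi_*=(2\gamma\varepsilon|\dot\lambda(0)|/\pi)^{1/4}$. We use the coordinates
$$
X=\frac{\xi-\psi(\eta)}{\xi_*\varphi(\tau_0)},\quad Y=\eta\quad\text{at time }\tau_0;\qquad (A,B)=\frac{(\xi,\eta)}{\xi_*\varphi(d)}\quad\text{at time }d .
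$$
By periodicity, $(X,Y)$ are also coordinates at time $\tau_3$. The Poincaré map at $\tau_0$ is $F\circ G$, where $G$ is the flow from $\tau_0$ to $d$, and $F$ the flow from $d$ to $\tau_3$.

### 3.3 Nonlinear terms: effect of the resonance

Define
$$
K=(1-\gamma^2)\sqrt{\frac{\dot\lambda(0)}{\dot\lambda(\tau_{\rm r})}}\,e^{-\mu/\varepsilon},\qquad\delta=\frac{\varsigma D}K,\qquad L=Ke^{\Lambda/\varepsilon},\qquad M=L(1+|\delta|). \tag{10}
$$
We call $\delta$ the **detuning**. The **gain** $L$ is a constant multiple of $e^{(\Lambda-\mu)/\varepsilon}$.

**Proposition 1.** *In the $C^1$ norm on $[-2,2]^2$, the map $F:(A,B)\mapsto(X,Y)$ satisfies*
$$
X=\varsigma L(\delta A-A^3)+o(M),\qquad\|Y\|_{C^1}+\|\xi(\tau_3)\|_{C^1}\lesssim e^{-b(\tau_3)/\varepsilon}.
$$

*Proof.* By Cauchy's estimate, it suffices to prove uniform bounds for complex $|A|,|B|\le3$. Let $q_{\rm lin}$ be the solution of the linearized equation with the same data. These data are $\lesssim e^{-b(d)/\varepsilon}$, and $b$ increases. Lemma 1(ii), variation of constants and a continuity argument then give, on $[d,\tau_3]$,
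$$
|q|+|p|\lesssim e^{-b/\varepsilon},\qquad|q-q_{\rm lin}|\lesssim e^{-2b(d)/\varepsilon}e^{-b/\varepsilon}. \tag{11}
$$
This proves the second assertion.

By (6), the Wronskian $W=\varepsilon(\dot u\Psi-u\dot\Psi)$ satisfies $\varepsilon\dot W=-e^{\gamma\tau/\varepsilon}\Psi N$. We evaluate it at $\tau_3$ using the first expression in (7), and at $d$ using the second. Since $gU_+U_-\equiv g(0)$, this yields the exact identity
$$
e^{-\Lambda/\varepsilon}\frac{\xi(\tau_3)}{\xi_*\varphi(\tau_0)}=DA-Ee^{-2S_1/\varepsilon}\frac{U_+(d)}{U_-(d)}B-\frac1{\varepsilon g(0)\xi_*}\int_d^{\tau_3}e^{\gamma\tau/\varepsilon}\Psi N\,d\tau. \tag{12}
$$
The term in $B$ is $o(K)$ by the choice of $d$. We split the integral into three contributions.

On $[\tau_1,\tau_3]$, Lemma 1(ii) applied backwards from $\tau_3$ gives $|\Psi|\lesssim e^{-S/\varepsilon}$. This contribution is $\lesssim e^{-2b(\tau_1)/\varepsilon}$, hence $o(K)$ by (5).

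On $[d,\tau_1]$, the part $DU_-$ of $\Psi$ contributes $\lesssim|D|e^{-2b(d)/\varepsilon}$, hence $o(|D|)$.

The remaining part has an integrand $\lesssim\exp[(4S-2\gamma\tau-2S_1)/\varepsilon]$. The function $4S-2\gamma\tau-2S_1$ has a unique maximum, at $\tau_{\rm r}$, with value $-\mu$ and second derivative $4\dot\lambda(\tau_{\rm r})/\gamma$. Near $\tau_{\rm r}$, (11) gives $q=\xi_*\varphi\,(A+o(1))$. Moreover $\chi(\tau_{\rm r})=(1-\gamma^2)/2$ and $(\gamma/s(\tau_{\rm r}))^2=4$. By Laplace's method, this part contributes
$$
-E\,\frac{\xi_*^2}{2\gamma\varepsilon}\,2(1-\gamma^2)\sqrt{\frac{\pi\gamma\varepsilon}{2|\dot\lambda(\tau_{\rm r})|}}\,e^{-\mu/\varepsilon}\,(A^3+o(1))=-EK\,(A^3+o(1)).
$$

Thus the right side of (12) is $DA-\varsigma KA^3+o(K+|D|)$. Finally, (5), (9) and (11) give $|\psi(Y)|/(\xi_*\varphi(\tau_0))\lesssim e^{(\Lambda-2b(\tau_3))/\varepsilon}$, so that this term is $o(L)$. ∎

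## 4 Bifurcation delay and motion in the wells

Let $\mathcal D$ be the real rectangle $|X|\le X_{\max}=\varepsilon^2/(\xi_*\varphi(\tau_0))$, $|Y|\le\varepsilon^2$. The number $X_{\max}$ is exponentially large. Put
$$
\Gamma(X)=\frac X{\sqrt{1+X^2}},\qquad G_0(X,Y)=(\Gamma(X),0).
$$

**Proposition 2.** *The following hold uniformly on $\mathcal D$ as $\varepsilon\to0$.*

*(i) $|G-G_0|+(1+|X|)\,|\partial_X(G-G_0)|+\varepsilon|\partial_YG|\to0$.*

*(ii) For each small fixed $t>0$, we have $q^2\le Ct$ on $[-t,d]$, with $C$ independent of $t$.*

*(iii) Let $\sigma\in(\tau_0,0)$ and $\varepsilon\ln X\to b(\sigma)$. Then the solution tends to $O$ on $[\tau_0,\sigma)$ and to $Q_+$ on $(\sigma,0)$, locally uniformly.*

*Proof.* Fix $(X_0,Y_0)\in\mathcal D$. By symmetry we may assume $X_0\ge0$. We call the solution through this point the real solution. Consider the complex polydisc
$$
\Pi(\kappa)=\{|X-X_0|\le\kappa(1+X_0),\ |Y-Y_0|\le\kappa\varepsilon\}.
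$$
By Cauchy's estimate, (i) follows if $G-G_0\to0$ on $\Pi(\kappa)$ for some fixed $\kappa>0$. We fix a small $\rho>0$. The constants in $O(\rho^j)$ will not depend on $\rho$.

*Step 1: a Bernoulli equation.* Write $(\xi,\eta)=(\xi^s,\eta^s)+(\tilde\xi,\tilde\eta)$, and accordingly $q=q^s+\tilde q$. Then
$$
\varepsilon\dot{\tilde\xi}=\alpha_+\tilde\xi-m\tilde q,\qquad\varepsilon\dot{\tilde\eta}=\alpha_-\tilde\eta+m\tilde q, \tag{13}
$$
where $m=(\chi/g)\tilde q^2(1+O(|\tilde q|^2))+O(|q^s|)$. By (9), $\varepsilon^{-1}\int|q^s|=O(\varepsilon)$. The variables $\theta=\tilde\eta/\tilde\xi$ and $x=\tilde\xi/(\xi_*\varphi)$ obey
$$
\varepsilon\dot\theta=-g\theta+m(1+\theta)^2,\qquad\varepsilon\dot x=-m(1+\theta)x. \tag{14}
$$
Here $\theta(\tau_0)=0$ and $x(\tau_0)=X$, while $A=x(d)$ and $B=\theta(d)A+o(1)$.

Start at a fixed time $\sigma_0\in[\tau_0,0)$ at which $|\theta|\le\rho^2$, and write $x_0=x(\sigma_0)$. Put
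$$
I(\tau)=\frac{2\xi_*^2}\varepsilon\int_{\sigma_0}^\tau\frac\chi g\,\varphi^2 .
$$
We have $\chi(0)=1/2$ and $\ddot b(0)=|\dot\lambda(0)|/2\gamma$. By Laplace's method and the choice of $\xi_*$, the measure $dI$ converges to the unit mass at $0$.

As long as $|\tilde\xi|\le3\rho$, the first equation in (14) gives $\theta=O(\rho^2)$. The second, written for $x^{-2}$, then gives
$$
x(\tau)^{-2}=(1+o(1))\,x_0^{-2}+\int_{\sigma_0}^\tau\bigl(1+O(|\tilde\xi|^2+|\theta|)+o(1)\bigr)\,dI. \tag{15}
$$
Suppose that $|x_0-y|\le(1+y)/50$ for some real $y\ge0$. Since $0\le I\le2$, the number $1+Ix_0^2$ differs from $1+Iy^2$ by at most $(1+Iy^2)/4$. Therefore
$$
x(\tau)=\frac{(1+O(\rho^2))\,x_0}{\sqrt{1+I(\tau)x_0^2}},\qquad|\tilde\xi|^2\le C\,\frac{\xi_*^2\varphi^2}{I}. \tag{16}
$$
This also holds when $x_0=0$. In particular, for data in $\Pi(1/50)$, $|\tilde\xi|$ is at most twice its value on the real solution, plus $o(1)$. So (15) and (16) hold on this polydisc as long as the real solution has $\tilde\xi\le\rho$.

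*Step 2: solutions which stay small.* Suppose that the real solution has $\tilde\xi<\rho$ on $[\sigma_0,d]$, and let $0<2t<|\sigma_0|$. Since $\alpha_+\le Ct$ on $[-2t,d]$, we have for $\tau\in[-t,d]$
$$
\frac{I(\tau)}{\xi_*^2\varphi(\tau)^2}\ge\frac c\varepsilon\int_{\tau-t}^\tau e^{-Ct(\tau-\sigma)/\varepsilon}d\sigma\ge\frac{c}t .
$$
Thus $|\tilde\xi|^2\le Ct$ on $[-t,d]$, and (14) gives $|\theta|\le Ct$ on $[-t/2,d]$. As $t$ is arbitrary and $dI$ concentrates at $0$, (15) improves to
$$
A^{-2}=(1+o(1))\,x_0^{-2}+1+o(1),\qquad B=o(1). \tag{17}
$$
With $\sigma_0=\tau_0$, this proves (i) and (ii) for such solutions. The branch of the square root is fixed by (16).

*Step 3: solutions which reach a well.* Suppose instead that the real solution first reaches $\tilde\xi=\rho$ at a time $\sigma$. There $\tilde\xi$ has nonnegative derivative, so (13) gives
$$
2a(\gamma+a)\ge\chi\rho^2(1-O(\rho^2)). \tag{18}
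$$
Hence $\sigma$ lies in a compact subset of $(\tau_0,0)$ depending only on $\rho$. Consider the energy
$$
H=\tfrac12p^2+1-\cos q-\tfrac12\Omega^2\sin^2q .
$$
At time $\sigma$ we have $q=\rho+O(\rho^3)$, $p=a\rho+O(\rho^3)$ and $\lambda=a(a+2\gamma)$. Therefore
$$
H=-\gamma a\rho^2(1+O(\rho^2))+\tfrac14\chi\rho^4+O(\rho^6)\le-c\rho^4 .
$$
The inequality is clear if $a\ge\gamma/2$. Otherwise it follows from (18), which gives $\gamma a\ge\frac13\chi\rho^2(1-O(\rho^2))$.

The frozen flow decreases $H$, and $Q_+$ is its only equilibrium in $\{H<0,\ 0<q<\pi\}$. So $(q,p,\sigma)$ lies in a fixed compact set of points attracted by $Q_+$. The basin of attraction is open, also for the complexified system. By Step 1 and Cauchy's estimate, solutions from $\Pi(\kappa)$ are within $O(\kappa)$ of the real one at time $\sigma$. For small $\kappa$, they too lie in a compact subset of the basin.

Tikhonov's theorem [Wa, Ch. X] states that solutions starting in a compact subset of the basin of a stable hyperbolic equilibrium branch converge to that branch as $\varepsilon\to0$. Our solutions thus tend to $Q_+$ locally uniformly on $(\sigma,0)$.

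Now fix $\sigma_0<0$ so close to $0$ that (18) fails on $[2\sigma_0,d]$, and that $Q_+(\sigma_0)$ has $\xi<\rho/2$ and $|\eta/\xi|<\rho^2/2$. After $\sigma_0$ the real solution cannot reach $\rho$ again. The complex solutions have the same $x_0$ as the real one, up to a factor $1+o(1)$. Steps 1 and 2 therefore apply from $\sigma_0$, with $x_0\to\infty$. They give (ii) and $(A,B)\to(1,0)$. Reaching $\rho$ required $X_0\ge c\rho/\xi_*$ by (16), so also $\Gamma(X)\to1$. This proves (i).

*Step 4: the delay time.* For (iii), choose $\rho$ with $\rho^2$ much smaller than $a(\sigma)$. Until $\tilde\xi$ reaches $\rho$, (16) reads
$$
\tilde\xi^{-2}=(1+O(\rho^2))\bigl[(X\xi_*\varphi)^{-2}+I\,(\xi_*\varphi)^{-2}\bigr].
$$
At a fixed time before $\sigma$, the first term is exponentially large. At a fixed time shortly after $\sigma$, it tends to $0$, while the second tends to $\chi/(2sa)<\rho^{-2}/2$. So the level $\rho$ is reached at time $\sigma+o(1)$, and Step 3 applies. ∎

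## 5 Dynamics of the Poincaré map

### 5.1 Reduction to a rectangle

Put $Z=Ye^{b(\tau_3)/2\varepsilon}$ and $\iota=e^{-b(\tau_3)/3\varepsilon}$. By Propositions 1 and 2, $P$ maps $\mathcal D$ into the smaller rectangle $\mathcal R=\{|X|\le X_{\max},\ |Z|\le1\}$. Write $P(X,Z)=(f,Z_1)$ and $f_0=\delta\Gamma-\Gamma^3$. The map is odd, and the chain rule gives, uniformly on $\mathcal R$,
$$
|f-\varsigma Lf_0|+(1+|X|)\,|\partial_Xf-\varsigma Lf_0'|=o(M), \tag{19}
$$
$$
|\partial_Zf|\le\iota M,\qquad|Z_1|+(1+|X|)\,|\partial_XZ_1|+|\partial_ZZ_1|\le\iota. \tag{20}
$$

**Lemma 2.** *For small $\varepsilon$, every orbit of $P$ either converges to the top or enters $\mathcal R$.*

*Proof.* Eventually $|p|\le C$. Sample the solution at times $j\varepsilon$. Since $\varepsilon\dot H=-2\gamma p^2+O(\varepsilon)$, the energy grows by at most $O(\varepsilon)$ per step. The only frozen equilibrium with $H\ge1$ is the top, where $H=2$. By compactness, for each neighbourhood $\mathcal U$ of the top there is $c_{\mathcal U}>0$ such that $H$ drops by at least $c_{\mathcal U}$ in each step starting in $\{H\ge1\}\setminus\mathcal U$.

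The top is a uniformly hyperbolic solution. We may thus choose $\mathcal U$ so that solutions whose samples stay in $\mathcal U$ converge to it. Choose a neighbourhood $\mathcal U'\subset\mathcal U$ on which $|H-2|<c_{\mathcal U}/3$.

Suppose that a solution keeps $H\ge1$ and does not converge to the top. It must then visit both $\mathcal U'$ and the complement of $\mathcal U$ infinitely often. Between two consecutive visits to $\mathcal U'$ separated by an exit from $\mathcal U$, the energy drops by at least $c_{\mathcal U}-O(\varepsilon)$. This is impossible.

So $H<1$ at some time, and $H\le3/2$ afterwards. For $\tau\in(0,\tau_3)$ this set is attracted by $O$. By Tikhonov's theorem and linear stability of the exact solution $O$, the solution becomes exponentially small. It stays so until $\tau_3$, as in (11). It then lies in $\mathcal D$, and one period later in $\mathcal R$. ∎

### 5.2 Horseshoes

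The next lemma is a version of the Conley–Moser criterion [Mo].

**Lemma 3.** *Let $J_1,\dots,J_\ell$, $\ell\le3$, be disjoint compact intervals. Suppose that $|\partial_Xf|\ge10(1+|\partial_Zf|)$ on the strips $J_i\times[-1,1]$, and that $f(J_i,Z)\supset\bigcup_jJ_j$ for all $i$ and $Z$. Then the maximal invariant set in the strips is hyperbolic and conjugate to the full shift on $\ell$ symbols. The points whose forward orbits stay in the strips converge to it, and have measure zero.*

*Proof.* Fix an itinerary $\omega$, and consider sequences $(X_n,Z_n)\in J_{\omega_n}\times[-1,1]$, $n\in\mathbb Z$. Replace $X_n$ by the solution $X\in J_{\omega_n}$ of $f(X,Z_n)=X_{n+1}$. Replace $Z_n$ by the second component of $P(X_{n-1},Z_{n-1})$. This is a contraction in the supremum norm, so exactly one orbit has itinerary $\omega$. The contraction only couples neighbouring indices, so this orbit depends continuously on $\omega$. This gives the conjugacy.

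The cone $|\Delta Z|\le|\Delta X|$ is strictly invariant and expanded by a factor at least $9$. Together with $\det DP=e^{-2\gamma/\varepsilon}<1$, this gives hyperbolicity. On a horizontal line, the points surviving $n$ steps lie in at most $3^n$ intervals of length $O(9^{-n})$. Hence the survivors have measure zero. Their limit sets are invariant subsets of the strips. ∎

### 5.3 Proof of Theorems 1 and 2

By Lemma 1(iii), the small zeros of $D$ are simple and form a sequence $\varepsilon_k$ as in Theorem 2. If $\delta$ is bounded, then $D$ is exponentially small, so $\varepsilon$ is exponentially close to some $\varepsilon_k$. For such $\varepsilon$ we have $K(\varepsilon)/K(\varepsilon_k)\to1$, and
$$
\delta=(1+o(1))\,\frac{2\Phi}{K(\varepsilon_k)}\Bigl(\frac1{\varepsilon_k}-\frac1\varepsilon\Bigr)=(1+o(1))\,\frac{\varepsilon-\varepsilon_k}{w_k}. \tag{21}
$$

It suffices to show that every sequence $\varepsilon\to0$ allowed by the theorems has a subsequence along which the conclusions hold. We may thus assume that $\varsigma$ is constant, and that $M$ and $\delta$ have finite or infinite limits. If $\Lambda<\mu$, then $L\to0$, so $M\to0$ or $|\delta|\to\infty$. In Theorem 2, $M\ge L\to\infty$, and $\delta$ stays away from $0$ and $1$ by (21). This leaves three cases.

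*Case 1: $M\to0$.* By (19) and (20), $P$ is a contraction of $\mathcal R$. All its orbits there converge to $O$.

*Case 2: $M\to M_\infty\in(0,\infty)$ and $|\delta|\to\infty$.* The image of $\mathcal R$ lies in the rectangle $|X|\le2M_\infty$. There $P$ converges in $C^1$ to $(\pm M_\infty\Gamma(X),0)$, and $\Gamma'\ge c$. Hence, if the difference of two points lies in the cone $|\Delta Z|\le|\Delta X|$, so does the difference of their images, and $P^2$ preserves the sign of $\Delta X$.

Apply this to $\Delta_n=z_{n+2}-z_n$ along an orbit $z_n$. If some $\Delta_n$ lies in the cone, then $X_{2n}$ is eventually monotone and $\sum|\Delta_{2n}|<\infty$. If none does, then $|\Delta_{n+1}|\le2\iota|\Delta_n|$ in the maximum norm. In both situations $z_{2n}$ converges to a fixed point of $P^2$.

*Case 3: $M\to\infty$ and $\delta\to\delta_\infty\notin\{0,1\}$.* Now $f/M$ converges, in the weighted norm of (19), to
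$$
f_\infty=\varsigma\,\frac{\Gamma\,(\delta_\infty-\Gamma^2)}{1+|\delta_\infty|},
$$
understood as $\pm\Gamma$ if $\delta_\infty$ is infinite. This function has nonzero limits at $\pm\infty$. It vanishes at $0$, and also at $\pm\sqrt{\delta_\infty/(1-\delta_\infty)}$ if $0<\delta_\infty<1$. These zeros are simple, and there are no others.

Take small fixed intervals $J_i$ around the zeros. Since $M\to\infty$, Lemma 3 applies. It yields the single point $O$ in situation (a), and the shift on three symbols in situation (b).

Outside the strips, $|f|\ge cM$. So for any large fixed $R$, all other orbits enter $\{|X|\ge R\}$. One of the maps $\pm P$ sends $\mathcal R\cap\{X\ge R\}$ into itself, the sign being that of $\varsigma(\delta-1)$. In the coordinates $(\ln X,Z)$, its derivative is $O(R^{-2})+o(1)$ by (19) and (20). It is therefore a contraction, with a fixed point $z_\varepsilon$.

The sign in question is that of $D-\varsigma K$. For the allowed $\varepsilon$ between $\varepsilon_k+w_k$ and $\varepsilon_{k-1}+w_{k-1}$, it equals $(-1)^k$, by Lemma 1(iii) and (21).

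Lemma 2 extends these conclusions to the whole cylinder, and the stable manifold of the top has measure zero. By Poincaré recurrence, every invariant probability measure is carried by the limit sets just described. The variational principle then gives $h=0$ or $h=\ln3$. ∎

## 6 Chaotic sequences of wells

Let $\Lambda>\mu$. For a fixed $\sigma\in(\tau_0,0)$, put $R(\sigma)=e^{b(\sigma)/\varepsilon}$. By Proposition 2(iii), the solution starting at $X=R(\sigma)$ falls into the well at time $\sigma+o(1)$. For bounded $\delta$, (19) gives
$$
f(R(\sigma),0)=\varsigma L\,(\delta-1+o(1)).
$$
The left side is continuous in $\varepsilon$. By (21), for each large $k$ there is an open interval of $\varepsilon$, within $o(w_k)$ of $\varepsilon_k+w_k$, on which
$$
|f(R(\sigma),0)|<1,\qquad\delta=1+o(1). \tag{22}
$$
For these $\varepsilon$, and for $(A,B)\to(1,0)$, Proposition 1 shows that the first component $F_1$ of $F$ satisfies
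$$
\partial_AF_1=-2\varsigma L\,(1+o(1)),\qquad\partial_BF_1=o(L). \tag{23}
$$

### 6.1 Overdamped wells: proof of Theorem 3

Choose $\varepsilon$ as in (22) with $\sigma=-t$, and write $R=R(-t)$. If $t$ is small, solutions with $|X|\le2R$ never reach $|\tilde\xi|=\rho$. Indeed, by (18) this could only happen at a time bounded away from $0$, where $R\varphi$ is exponentially small.

The derivative of the solution with respect to $X$ obeys (13), with $m$ replaced by
$$
\hat m=\partial_qn=3(\chi/g)\tilde q^2(1+O(\rho^2))+O(|q^s|).
$$
Its slope $\hat\theta$ starts at $0$ and stays $O(\rho^2)$. Hence $|\partial_XB|\le|\partial_XA|$, and by (14)
$$
\partial_XA=\exp\Bigl(-\frac1\varepsilon\int\hat m(1+\hat\theta)\Bigr)\ge\frac12\exp\Bigl(-\frac4\varepsilon\int m(1+\theta)\Bigr)=\frac12\Bigl(\frac AX\Bigr)^4 .
$$
With (23), this gives $|\partial_Xf|\ge cLR^{-4}$ for $X\in J_{\pm1}=\pm[R/2,2R]$.

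Take $t$ so small that $LR^{-4}\to\infty$ and $\iota R^4\to0$. By (20), the derivative condition of Lemma 3 then holds on these two strips. By (22), $|f(\pm R,Z)|\le1+\iota M$. At the two ends of $J_{\pm1}$, $f$ therefore has opposite signs and modulus at least $cLR^{-3}>2R$.

On $J_0=[-\frac12,\frac12]$, both conditions of Lemma 3 follow from (19) and (20), since $f_0'=(\delta-3\Gamma^2)\Gamma'\ge c$ there. Lemma 3 now gives the hyperbolic set.

On $[\tau_0,0)$, the stated limits follow from Proposition 2(iii) when $\omega_n=\pm1$, and from (16) when $\omega_n=0$. On the rest of the period, they follow from Proposition 2(ii) and (11). ∎

### 6.2 Oscillating wells: proof of Theorem 4

We use the method of stretching along paths [KY, PZ]. Fix a small $t>0$. Below, $C$ does not depend on $t$. Put $R_j=R(\tau_\star-jt)$, and choose $\varepsilon$ as in (22) with $\sigma=\tau_\star-4t$. Let $\bar q$ be the solution starting at $(R_4,0)$, and $q$ the solution starting at a point $z$ of
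$$
\mathcal Q=[R_1,R_2]\times[-1,1].
$$
The function $v=e^{\gamma(\tau-\tau_\star)/\varepsilon}(\bar q-q)$ solves a linear equation $\varepsilon^2\ddot v=\tilde Vv$ with bounded $\tilde V$. Once both solutions follow $Q_+$, we have $\tilde V=V^\star+o(1)$.

*Winding.* Write $(v,\varepsilon\dot v)=\varrho\,(\sin\Theta,\cos\Theta)$. At time $\tau_\star-3t$, the solution $\bar q$ is near $Q_+$ and $q$ is near $O$. We may take $\Theta\in(0,\pi/2)$ there. Continuing the angle up to time $\tau_\star+t$ defines a continuous function $\Theta(z)$ on $\mathcal Q$. By Gronwall's inequality, $\varrho(\tau_\star+t)\ge e^{-Ct/\varepsilon}$.

Up to a bounded error, $\Theta(z)/\pi$ counts the zeros of $v$ in $[\tau_\star-3t,\tau_\star+t]$. Let $z$ lie on the side $X=R_j$, $j=1,2$, and fix a small $\nu>0$. By Proposition 2(iii), there are no zeros before $\tau_\star-jt-\nu$. There are $O(\nu/\varepsilon)$ zeros within distance $\nu$ of $\tau_\star-jt$. Afterwards $\tilde V\to V^\star$ uniformly. Sturm comparison on short subintervals, followed by $\nu\to0$, gives
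$$
\varepsilon\,\Theta(z)\to\int_{\tau_\star-jt}^{\tau_\star}\sqrt{-V^\star}\,d\tau .
$$
The two limits differ. So along every path joining the vertical sides of $\mathcal Q$, the function $\Theta$ sweeps out one and the same interval of length at least $c/\varepsilon$.

*Stretching.* Suppose that $\Theta(z)=\pi/4+\ell\pi$ with $\ell\in\mathbb Z$. Then $y=\varepsilon\dot v/v$ equals $1$ at time $\tau_\star+t$, and it satisfies $\varepsilon\dot y=\tilde V-y^2$. On $[\tau_\star+t,-t]$, $\tilde V$ converges to the positive function $V^\star$. Hence $y$ stays positive and bounded, and tends to $\sqrt{V^\star}$ after the initial time. At time $-t$, the difference $\bar q-q$ thus has sign $(-1)^\ell$, and
$$
|\bar q-q|\ge\exp\frac1\varepsilon\Bigl(\int_{\tau_\star}^0a^\star-Ct\Bigr),\qquad\frac{\bar p-p}{\bar q-q}=O(t). \tag{24}
$$

On $[-t,d]$, the difference of the two solutions obeys a system of the form (13), with $|m|\le Ct$ by Proposition 2(ii). Its slope is $O(t)$ at time $-t$, by (24), and stays so by (14). Its component $\Delta\xi/\varphi$ is multiplied by a positive factor at least $e^{-Ct/\varepsilon}$. Consequently $\Delta A$ has sign $(-1)^\ell$, it obeys the lower bound in (24) with a larger $C$, and $|\Delta B|\le|\Delta A|$.

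Both solutions have $(A,B)\to(1,0)$. By (23),
$$
\varsigma(-1)^\ell\bigl[f(z)-f(R_4,0)\bigr]\ge\exp\frac1\varepsilon\Bigl(\Lambda-\mu+\int_{\tau_\star}^0a^\star-Ct\Bigr).
$$
On the other hand, $\varepsilon\ln R_2\le\int_{\tau_\star}^0a+Ct$. For small $t$, (4) and (22) therefore imply
$$
\varsigma(-1)^\ell f(z)>R_2. \tag{25}
$$

*Entropy.* Consider the disjoint compact sets
$$
\mathcal K_i=\{z\in\mathcal Q:\ 2\pi i\le\Theta(z)-\pi/4\le2\pi i+\pi\}.
$$
There are at least $c/\varepsilon$ indices $i$ such that every path joining the vertical sides of $\mathcal Q$ has a subpath in $\mathcal K_i$ joining the two extreme values of $\Theta$. By (25), the image of that subpath runs in $\mathcal R$ between $\{X<-R_2\}$ and $\{X>R_2\}$. It thus contains a new path in $\mathcal Q$ joining the vertical sides.

By induction, every finite word in these indices is the itinerary of an orbit. The sets $\mathcal K_i$ are at positive distance from one another, so $h(\varepsilon)\ge\ln(c/\varepsilon)$. ∎
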